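\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]
\renewcommand{\theclaim}{\arabic{claim}}

\begin{document}

\title{Packing directed circuits exactly, with weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe an explicit family of digraphs, called wreaths, that contains the odd double circuits. We prove that the linear program for minimum weight feedback vertex sets is exact for all weights and all subdigraphs of a digraph $D$ if and only if $D$ has no wreath minor. We deduce an excluded minor characterization of the digraphs in which the integral min--max relation between packings and transversals of circuits holds for all capacities on the vertices and edges.
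\end{abstract}

\maketitle

\section{Introduction}

All digraphs are finite, and loops and parallel edges are allowed. Paths and circuits are directed and do not revisit vertices. If $p,q$ are vertices of a circuit $C$, then $C[p,q]$ is the path of $C$ from $p$ to $q$. It is a single vertex when $p=q$.

Let $D$ be a digraph and let $w:V(D)\to\mathbb Z_+$. A \emph{transversal} is a set of vertices that meets every circuit, and $\tau(D,w)$ is the least weight of a transversal. A \emph{fractional packing} assigns a number $y_C\ge0$ to each circuit $C$ so that the circuits through any vertex $v$ receive at most $w(v)$ in total. Its \emph{value} is $\sum_C y_C$, and it is a \emph{packing} if it is integral. We write $\nu^*(D,w)$ and $\nu(D,w)$ for the largest values of a fractional packing and of a packing. Thus
\[
\nu(D,w)\le\nu^*(D,w)\le\tau(D,w).
\]
We call $D$ \emph{ideal} if $\tau(H,w)=\nu^*(H,w)$ for every subdigraph $H$ and every $w$. We call it \emph{Mengerian} if the same is true with $\nu$ in place of $\nu^*$.

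An edge is \emph{special} if no other edge has the same head, or no other edge has the same tail. A \emph{minor} of $D$ is obtained from a subdigraph by successively contracting special edges that are not loops. Guenin and Thomas \cite{GT} proved that $\tau(H,\mathbf 1)=\nu(H,\mathbf 1)$ for all subdigraphs $H$ of $D$ if and only if $D$ has neither an odd double circuit nor a certain digraph $F_7$ as a minor. (An \emph{odd double circuit} is an undirected circuit of odd length at least three with each edge replaced by two opposite edges.) They asked for the weighted analogue, that is, for a characterization of Mengerian digraphs, and pointed out that there are many more obstructions. We shall show that all the obstructions to idealness come from one construction.

Let $m\ge5$ be odd. Take a circuit $B$, two distinct vertices $v_1,v_m$ of $B$, and new vertices $v_2,\dots,v_{m-1}$. A \emph{wreath} consists of these and of the edges named in (W1) and (W2), subject to (W3). The vertices $p,q$ belong to $B$ and may vary from one instance to the next.
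\begin{itemize}
\item[(W1)] There are edges $qv_2$ and $v_2p$ such that $B[p,q]$ contains $v_1$ but not $v_m$. Likewise, there are edges $qv_{m-1}$ and $v_{m-1}p$ such that $B[p,q]$ contains $v_m$ but not $v_1$.
\item[(W2)] For $2\le i\le m-2$, the vertices $v_i$ and $v_{i+1}$ are joined either by two opposite edges or by a single edge $uv$. In the second case there are also edges $qu$ and $vp$ such that $B[p,q]$ contains neither $v_1$ nor $v_m$.
\item[(W3)] Each of $v_2,v_{m-1}$ is joined to $B$ by exactly two edges, and each of $v_3,\dots,v_{m-2}$ by at most one.
\end{itemize}
We also count the odd double circuit on three vertices $v_1,v_2,v_3$ as a wreath, with $m=3$. The other odd double circuits arise when $B$ has length two. The following is our main result.

\begin{theorem}\label{main}
A digraph is ideal if and only if no minor of it is a wreath.
\end{theorem}

Now allow capacities $c:V(D)\cup E(D)\to\mathbb Z_+$. Packings must then respect the capacities of both vertices and edges, and transversals may contain both. Let $D^\circ$ be obtained from $D$ by subdividing every edge once.

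\begin{theorem}\label{integral}
For every digraph $D$ the following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] For all capacities on the vertices and edges, the least capacity of a transversal equals the largest value of a packing.
\item[\rm(ii)] The same holds for fractional packings.
\item[\rm(iii)] No minor of $D^\circ$ is a wreath.
\end{itemize}
\end{theorem}

These theorems answer the question of Guenin and Thomas in its fractional form, and in its integral form when the edges carry capacities too. They stop short of the integral form with vertex weights alone. There we prove that wreaths are the only obstructions when every edge is special, and that this holds for all digraphs if the $\tau=2$ conjecture of Cornu\'ejols, Guenin and Margot is true (Corollary~\ref{vertex}).

The ``only if'' part of Theorem~\ref{main} is easy. Suppose that $uv$ is the only edge with head $v$. Contracting it gives a bijection between circuits, and every circuit through $v$ contains $u$. Hence $\tau$ and $\nu^*$ are unchanged if we give both $u$ and $v$ the weight of the new vertex. The other kind of special edge is symmetric, and so minors of ideal digraphs are ideal.

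It remains to see that a wreath is not ideal. Call $v_1,\dots,v_m$ its \emph{marks}. We claim that every circuit contains at least two marks. This is clear for $m=3$, so let $m\ge5$. A circuit that avoids $v_2,\dots,v_{m-1}$ is $B$. By (W3), a circuit that contains exactly one of these vertices is one of the two circuits given by (W1). This proves the claim. Now give the marks weight $1$ and the other vertices weight $m$. The claim gives $\nu^*\le m/2$. On the other hand, each of the $m$ cyclically consecutive pairs of marks lies on a circuit with no other mark, and we may assign $1/2$ to each of these circuits. So $\nu^*=m/2$, which is not an integer.

For example, take the circuit $v_1zv_5v_1$, the paths $zv_2v_1$ and $v_5v_4z$, and pairs of opposite edges joining $v_3$ to $v_2$ and to $v_4$. This wreath has $\tau=\nu=2$ for unit weights. Raising the weight of $z$ to $2$ gives $\tau=3$ and $\nu^*=5/2$.

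Our main tool is Lehman's theorem on minimally nonideal clutters. We do not use the structure theorem for Pfaffian bipartite graphs on which \cite{GT} rests. Section~\ref{related} reviews earlier work. In Section~\ref{rings} we find, in every digraph that is not ideal, an odd ring of circuits any two of which are disjoint or meet in a path. Sections~\ref{partI} and~\ref{partII} turn a shortest such ring into a wreath. Section~\ref{packings} deals with integral packings, and Section~\ref{remarks} with what remains open.

\section{Related results}\label{related}

For capacities on the edges only, the integral min--max relation holds in planar digraphs by the theorem of Lucchesi and Younger \cite{LY}. Barahona, Fonlupt and Mahjoub \cite{BFM} extended this to digraphs whose underlying graph has no $K_{3,3}$ minor. Digraphs that satisfy the fractional relation for all edge capacities were named \emph{weakly acyclic} by Gr\"otschel, J\"unger and Reinelt \cite{GJR}, whose M\"obius ladder inequalities also come from odd rings of circuits. Chen, Ding, Zang and Zhao \cite{CDZZ} characterized the weakly acyclic tournaments and showed that they satisfy the integral relation; see also \cite{SYZ}. For vertex weights, Cai, Deng and Zang \cite{CDZ1,CDZ2} treated tournaments and bipartite tournaments. Each of these theorems concerns a restricted class of digraphs, whereas Theorems~\ref{main} and~\ref{integral} apply to all digraphs.

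For circuits in undirected simple graphs, the weighted problem was solved by Ding and Zang \cite{DZ}, and the unweighted problem for induced subgraphs by Ding, Xu and Zang \cite{DXZ}. For odd circuits, Guenin \cite{Gue} characterized by an excluded minor when the covering polyhedron is integral. We follow his strategy of starting from Lehman's theorem.

In an arbitrary digraph, $\tau(D,\mathbf1)$ is bounded by a function of $\nu(D,\mathbf1)$, as Reed, Robertson, Seymour and Thomas \cite{RRST} proved. A polynomial bound has recently been obtained by Campos, Ibiapina, Lopes, Nogueira and Sau \cite{CILNS}.

\section{Tidy rings}\label{rings}

An \emph{odd ring} of \emph{length} $m$, where $m\ge3$ is odd, consists of distinct circuits $C_1,\dots,C_m$ and distinct vertices $v_1,\dots,v_m$, its \emph{marks}, such that $v_i$ belongs to $C_{i-1}$ and $C_i$ and to no other $C_j$. Indices are read modulo $m$. The ring is \emph{tidy} if any two of its circuits either are disjoint or intersect, as subdigraphs, in a path. This path may be a single vertex.

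A \emph{clutter} on a finite set $V$ is a family of subsets of $V$, none of which includes another. It is \emph{ideal} if the polyhedron
\[
\{x\in\mathbb R_+^V: x(M)\ge1\text{ for every member }M\}
\]
has only integral vertices. A partition $(X,Y,Z)$ of $V$ defines a \emph{minor} of the clutter, with ground set $X$. Its members are the minimal sets among the sets $M\cap X$, where $M$ is a member disjoint from $Y$. We say that $Y$ is \emph{deleted} and $Z$ is \emph{contracted}. A clutter is \emph{minimally nonideal} if it is not ideal but all its proper minors are.

We need the following part of Lehman's theorem \cite{Leh}; see also \cite{Sey} and \cite[Chapter~4]{Cor}. It holds in both cases of that theorem, including the degenerate projective planes.

\begin{theorem}\label{lehman}
For every minimally nonideal clutter on a set $X$ there is a vector $x\in(0,1)^X$ such that $x(M)\ge1$ for every member $M$, exactly $|X|$ members satisfy $x(M)=1$, and the incidence vectors of these members are linearly independent.
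\end{theorem}

A $0,1$ matrix is \emph{balanced} if it has no square submatrix of odd order with exactly two ones in each row and each column. The next theorem is due to Berge \cite{Ber}.

\begin{theorem}\label{berge}
If $A$ is balanced, then every vertex of $\{x\ge0:Ax=\mathbf1\}$ is integral.
\end{theorem}

\begin{proposition}\label{findring}
Every digraph that is not ideal contains a tidy odd ring.
\end{proposition}

\begin{proof}
By linear programming duality there is a subdigraph $H$ whose minimal vertex sets of circuits form a nonideal clutter. Let the partition $(X,Y,Z)$ of $V(H)$ define a minimally nonideal minor, and let $x$ be as in Theorem~\ref{lehman}. Call the members $M$ with $x(M)=1$ \emph{tight}.

Delete $Y$ from $H$, and put $x=0$ on $Z$. Call $V(C)\cap X$ the \emph{trace} of a circuit $C$. Every trace includes a member, and so $x(V(C))\ge1$. Since $x$ is positive on $X$, equality holds only if the trace is a tight member.

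Give the edges positive lengths so that different sets of edges have different total lengths. For each tight member choose the shortest circuit with that trace.

\begin{claim}
Any two chosen circuits are disjoint or intersect in a path.
\end{claim}

Let $C,C'$ be distinct chosen circuits, and let $u,v$ be distinct vertices that lie on both. Let $W$ be the closed walk that follows $C[u,v]$ and then $C'[v,u]$. Let $W'$ follow $C'[u,v]$ and then $C[v,u]$. Together they use each vertex and each edge as often as $C$ and $C'$ do. In particular their total $x$-weight, counted with multiplicity, is $2$.

A closed walk that is not a circuit decomposes into at least two circuits, and every circuit has $x$-weight at least $1$. Hence $W$ and $W'$ are circuits of $x$-weight $1$, and their traces are tight members. By linear independence, these are the traces of $C$ and $C'$ in some order. But $W$ and $W'$ have the same total length as $C$ and $C'$, so $\{W,W'\}=\{C,C'\}$.

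It follows that $C[u,v]=C'[u,v]$ or $C[v,u]=C'[v,u]$. Thus $C\cap C'$, if not null, is a connected proper subdigraph of $C$, and so it is a path. This proves the claim.

\smallskip
Let $A$ be the matrix whose rows are the incidence vectors of the tight members. The only solution of $Az=\mathbf1$ is the fractional vector $x$, so $A$ is not balanced, by Theorem~\ref{berge}. A submatrix that shows this is the incidence matrix of a $2$-regular graph of odd order, and that graph has an odd component. The columns of this component, and the chosen circuits for its rows, form a tidy odd ring.
\end{proof}

\section{Shortest rings, part I}\label{partI}

Throughout this section, $C_1,\dots,C_m$ is an odd ring such that no proper subfamily of its circuits forms an odd ring, for any order and any choice of marks. For a vertex $y$, let $I(y)$ be the set of indices $i$ with $y\in V(C_i)$. We call $y$ \emph{major} if $I(y)$ is not a subset of $\{i,i+1\}$ for any $i$. Marks are not major.

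We show that one circuit of the ring contains all the major vertices. This is a statement about a shortest odd cycle in a $0,1$ matrix. Results of this kind go back to Conforti and Rao \cite{CR}, and we include a proof for completeness.

\begin{lemma}\label{gaps}
If $y$ is major, then the distance from each element of $I(y)$ to the next, in the cyclic order, is odd. Consequently $|I(y)|$ is odd and at least three.
\end{lemma}

\begin{proof}
Let $i\in I(y)$, and let $g\ge1$ be least with $i+g\in I(y)$. Then $g\le m-2$, because $y$ is major. If $g$ were even, the circuits $C_i,\dots,C_{i+g}$ with marks $y,v_{i+1},\dots,v_{i+g}$ would form a shorter odd ring. So the distances are odd. Their sum is $m$, so there is an odd number of them, and $|I(y)|\ne1$ because $y$ is major.
\end{proof}

\begin{lemma}\label{two}
Any two major vertices lie on a common circuit of the ring.
\end{lemma}

\begin{proof}
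Suppose that $y,z$ are major and $I(y)\cap I(z)=\emptyset$. List the elements of $I(y)\cup I(z)$ in cyclic order as $p_j$ ($j\in\mathbb Z_n$), and let $d_j$ be the distance from $p_j$ to $p_{j+1}$. By Lemma~\ref{gaps}, $n$ is even and at least six. Call $j$ a \emph{switch} if one of $p_j,p_{j+1}$ belongs to $I(y)$ and the other to $I(z)$. The switches divide the list into \emph{runs}.

\begin{claim}
If $j,k$ are switches, then $d_j+d_k\equiv k-j\pmod 2$.
\end{claim}

It is enough to prove this when $k$ is the next switch after $j$. By symmetry we may assume that $p_{j+1},\dots,p_k\in I(y)$. Then $p_j$ and $p_{k+1}$ are consecutive elements of $I(z)$, so $d_j+d_{j+1}+\dots+d_k$ is odd. Each of the $k-j-1$ middle terms is odd as well, and the claim follows.

\begin{claim}
There are switches $j,k$ of opposite parity with $k\ne j\pm1$.
\end{claim}

Since $|I(y)|$ is odd, some run of elements of $I(y)$ has odd length. If its length is at least three, take the switches at its two ends. They are not adjacent in $\mathbb Z_n$, because also $|I(z)|\ge3$.

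Otherwise the run has length one, and is bounded by switches $j$ and $j+1$. Then $I(y)$ has another run, so there are at least two more switches. If one of them is different from $j-1$ and $j+2$, we pair it with whichever of $j,j+1$ has the opposite parity. If not, the switches are exactly $j-1,j,j+1,j+2$. Then $I(z)=\{p_j,p_{j+2}\}$, contrary to Lemma~\ref{gaps}. This proves the claim.

\smallskip
Take $j,k$ as in Claim~2. The two intervals of circuits
\[
C_{p_j},\dots,C_{p_{j+1}}\qquad\text{and}\qquad C_{p_k},\dots,C_{p_{k+1}}
\]
have no circuit in common. In each of them, $y$ lies only in the circuit at one end and $z$ lies only in the circuit at the other end. By Claim~1 they contain an odd number $d_j+d_k+2$ of circuits. So they form an odd ring, whose marks are $y$, $z$ and the marks between consecutive circuits of each interval. This ring omits a circuit through $y$, because $|I(y)|\ge3$. That is a contradiction.
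\end{proof}

\begin{proposition}\label{base}
Some circuit of the ring contains every major vertex.
\end{proposition}

\begin{proof}
If $m=3$, then every major vertex lies on all three circuits. Let $m\ge5$, and suppose that $\{y_1,\dots,y_t\}$ is a minimal set of major vertices that is contained in no circuit of the ring. Lemma~\ref{two} gives $t\ge3$. For $i=1,2,3$ there is a circuit of the ring that contains all of these vertices except $y_i$. These three circuits form an odd ring with marks $y_1,y_2,y_3$, a contradiction.
\end{proof}

\section{Shortest rings, part II}\label{partII}

\begin{proposition}\label{wreath}
Every digraph that contains a tidy odd ring has a wreath minor.
\end{proposition}

\begin{proof}
Choose a minor $H$ and a tidy odd ring $C_1,\dots,C_m$ in $H$ so that $m$ is least and, subject to that, $|V(H)|+|E(H)|$ is least. Then $H=C_1\cup\dots\cup C_m$. Any odd ring formed from these circuits is tidy, so the results of Section~\ref{partI} apply.

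\begin{claim}
Every vertex of $H$ is a mark or is major.
\end{claim}

Suppose that $y$ is neither. If $y$ lies on only one circuit of the ring, let $e$ be either edge at $y$. Otherwise $y$ lies on exactly two, say $C_{i-1}$ and $C_i$. Their intersection is a path that contains both $y$ and $v_i$, and we let $e$ be an edge of this path incident with $y$.

In both cases every circuit of the ring through $y$ uses $e$. Hence $e$ is special, and it is not a loop. Contract it. The new vertex lies on the same circuits of the ring as the other end of $e$ did. The intersection of two circuits changes only by the contraction of $e$, if it contains $e$. We thus have a tidy odd ring of length $m$ in a smaller minor, a contradiction. This proves the claim.

\begin{claim}
If $m=3$, then $H$ is a wreath.
\end{claim}

Suppose that $y$ is major, so that it lies on all three circuits. For each $i$, the path $C_{i-1}\cap C_i$ includes a path from $v_i$ to $y$ or a path from $y$ to $v_i$. The same alternative holds for two values of $i$. By symmetry, and by reversing all edges if necessary, we may assume that
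\[
C_1[v_1,y]\subseteq C_3\qquad\text{and}\qquad C_1[v_2,y]\subseteq C_2.
\]
One of these two subpaths of $C_1$ includes the other. So $v_2\in V(C_3)$ or $v_1\in V(C_2)$, and both are impossible. Hence there is no major vertex. By Claim~1 each $C_i$ has length two, and the claim follows.

\smallskip
We may now assume that $m\ge5$. By Proposition~\ref{base} we may number the ring so that $B=C_m$ contains every major vertex. The marks on $B$ are $v_1$ and $v_m$, and by Claim~1 the vertices outside $B$ are $v_2,\dots,v_{m-1}$.

The circuit $C_1$ meets $B$ in a path $B[p,q]$ that contains $v_1$ but not $v_m$. Its only other vertex is $v_2$, so its remaining edges are $qv_2$ and $v_2p$. The same argument applies to $C_{m-1}$, and (W1) follows.

For $2\le i\le m-2$, the vertices of $C_i$ outside $B$ are $v_i$ and $v_{i+1}$. If $C_i$ is disjoint from $B$, it consists of two opposite edges. Otherwise it consists of a path $B[p,q]$ that avoids $v_1$ and $v_m$, and a path of length three from $q$ to $p$ through $v_i$ and $v_{i+1}$. This gives (W2), and accounts for all the edges of $H$.

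\begin{claim}
Let $2\le i\le m-1$. If $C_{i-1}$ and $C_i$ both meet $B$, then they share an edge between $v_i$ and $B$.
\end{claim}

Let $y\in V(C_{i-1}\cap B)$ and $z\in V(C_i\cap B)$. If $y\notin V(C_i)$ and $z\notin V(C_{i-1})$, then $C_{i-1},C_i,B$ form an odd ring with marks $y,v_i,z$, contrary to the choice of $m$. So the path $C_{i-1}\cap C_i$ contains a vertex of $B$. It also contains $v_i$, and it contains no other vertex outside $B$. This proves the claim.

\smallskip
Every edge at $v_i$ belongs to $C_{i-1}$ or $C_i$. For $3\le i\le m-2$, each of these circuits has at most one edge between $v_i$ and $B$. If both have one, then by Claim~3 it is the same edge. The circuit $C_1$ has two edges between $v_2$ and $B$. The circuit $C_2$ has at most one, and by Claim~3 it is one of those two. The vertex $v_{m-1}$ is symmetric. Thus (W3) holds, and $H$ is a wreath.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
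The ``only if'' part was proved in the Introduction. Conversely, a digraph that is not ideal has a wreath minor by Propositions~\ref{findring} and~\ref{wreath}.
\end{proof}

The same three implications give a second characterization, which does not mention minors.

\begin{corollary}\label{balanced}
A digraph is ideal if and only if it contains no tidy odd ring. Equivalently, it is ideal if and only if every family of circuits, any two of which are disjoint or meet in a path, has a balanced circuit--vertex incidence matrix.
\end{corollary}

\section{Integral packings}\label{packings}

In the next lemma only the edges have capacities, and transversals are sets of edges. The last step of its proof is a standard device for Eulerian digraphs: what remains of a circulation after some circuits are removed is again a circulation.

\begin{lemma}\label{round}
Let $G$ be a digraph such that, for every $c:E(G)\to\mathbb Z_+$, the least capacity of a transversal equals the largest value of a fractional packing. Then for every $c$ it equals the largest value of a packing.
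\end{lemma}

\begin{proof}
We use induction on $|E(G)|$. The hypothesis passes to subdigraphs, since deleting an edge amounts to giving it capacity zero. Let $k$ be the least capacity of a transversal. We may assume that $k>0$, and that no capacity can be lowered without lowering $k$. Then every edge of positive capacity lies in a transversal of capacity $k$.

Let $y$ be a fractional packing of value $k$, and let $f(e)=\sum_{C\ni e}y_C$. For a transversal $T$ of capacity $k$ we have $k\le f(T)\le c(T)=k$, so $f=c$ on $T$. Hence $f=c$ on every edge, and $c$ is a circulation.

Choose an edge $e$ with $c(e)>0$. Every transversal of $G\backslash e$ has capacity at least $k-c(e)$. By induction $G\backslash e$ has a packing of value at least $k-c(e)$. Subtracting its circuits from $c$ leaves a nonnegative integral circulation with value $c(e)$ on $e$. This circulation is a sum of circuits, exactly $c(e)$ of which use $e$. Adding them gives a packing of value at least $k$.
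\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
Capacities on the vertices and edges of $D$ are the same as weights on the vertices of $D^\circ$. Every edge of $D^\circ$ lies on the same circuits as the subdividing vertex incident with it. Hence passing to a subdigraph of $D^\circ$ amounts to setting some weights to zero. So (ii) says exactly that $D^\circ$ is ideal, and by Theorem~\ref{main} it is equivalent to (iii).

Clearly (i) implies (ii). For the converse, form $G$ by replacing each vertex $v$ of $D$ with an edge $v^-v^+$, and each edge $uv$ of $D$ with an edge $u^+v^-$. The edges of $G$ correspond to the vertices and edges of $D$, and the circuits of $G$ correspond to those of $D$. Now apply Lemma~\ref{round}.
\end{proof}

We deduce a characterization of weakly acyclic digraphs in a class that includes all orientations of graphs of maximum degree three.

\begin{corollary}\label{edge}
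Let $D$ be a digraph in which every vertex has in-degree at most one or out-degree at most one. Then $D$ is weakly acyclic if and only if $D^\circ$ has no wreath minor.
\end{corollary}

\begin{proof}
Each vertex lies on no circuit, or on exactly the same circuits as one of its edges. So its capacity can be absorbed into that of the edge by taking the smaller of the two. Conversely, large vertex capacities impose no restriction. Thus $D$ is weakly acyclic if and only if condition (ii) of Theorem~\ref{integral} holds.
\end{proof}

We now return to weights on the vertices only.

\begin{lemma}\label{tautwo}
If $D$ has no wreath minor and $\tau(D,w)\ge2$, then $\nu(D,w)\ge2$.
\end{lemma}

\begin{proof}
By deleting edges we may assume that $\tau(D\backslash e,w)\le1$ for every edge $e$. By Theorem~\ref{main} there is a fractional packing $y$ of value $2$. Let $f(e)=\sum_{C\ni e}y_C$. The circuits that avoid $e$ receive at most $1$ in total, so $f(e)\ge1$ for every edge $e$.

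Let $C$ be any circuit. Subtracting $1$ from $f$ along $C$ leaves a nonnegative circulation. It is not zero, because $y$ has value $2$, and so its support includes a circuit $C'$, possibly equal to $C$. Every vertex of $C\cup C'$ has positive weight. At a vertex of $C\cap C'$ the total flow is greater than $1$, so the weight there is at least $2$. Hence $C$ and $C'$ form a packing.
\end{proof}

A clutter \emph{packs} if the largest number of pairwise disjoint members equals the least size of a set that meets all members. The latter is its \emph{covering number}. The \emph{$\tau=2$ conjecture} \cite{CGM} asserts that if an ideal clutter does not pack but all its proper minors do, then its covering number is two.

\begin{corollary}\label{vertex}
A Mengerian digraph has no wreath minor. The converse holds for every digraph in which all edges are special. If the $\tau=2$ conjecture is true, then the converse holds for all digraphs.
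\end{corollary}

\begin{proof}
Mengerian digraphs are ideal, which gives the first statement. Let $D$ have no wreath minor, so that $D$ is ideal.

Suppose first that every edge is special. Then each edge lies on the same circuits as one of its ends, so edge capacities can be absorbed into vertex weights. Thus condition (ii) of Theorem~\ref{integral} holds, and hence so does (i). Since capacities may be zero, $D$ is Mengerian.

Now assume the conjecture, and suppose that $\tau(H,w)>\nu(H,w)$ for some subdigraph $H$. In the clutter of minimal vertex sets of circuits of $H$, replace each vertex $v$ by $w(v)$ interchangeable copies. The resulting clutter does not pack, so it has a minor $\mathcal M$ that is minimal with this property. Replication and taking minors preserve idealness \cite{Cor}. Hence $\mathcal M$ is ideal, and has covering number two.

Put $w'(v)=2$ if some copy of $v$ was contracted, and otherwise let $w'(v)$ be the number of copies of $v$ that remain. Then $\tau(H,w')\ge2$. By Lemma~\ref{tautwo} there is a packing of value two for $w'$. It yields two disjoint members of $\mathcal M$, a contradiction.
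\end{proof}

\section{Concluding remarks}\label{remarks}

The digraph $F_7$ of \cite{GT} has seven vertices, no circuit of length less than three, and no transversal of size two. It is therefore not ideal, and by Theorem~\ref{main} it has a wreath minor. So the one sporadic obstruction of the unweighted theorem needs no separate place in the weighted one. We have not determined which wreaths are minor-minimal.

Two problems remain. The first is to remove the conjecture from Corollary~\ref{vertex}, that is, to prove that every digraph with no wreath minor is Mengerian. The proof of Lemma~\ref{round} does not apply, because it needs a packing that respects capacities on the edges.

The second is to characterize all weakly acyclic digraphs. Proposition~\ref{findring} and Section~\ref{partI} remain valid with edges as marks. However, two nonconsecutive circuits of a shortest ring may then touch at a vertex that cannot serve as a mark, and Claim~1 in the proof of Proposition~\ref{wreath} no longer follows.

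\begin{thebibliography}{99}

\bibitem{BFM} F.~Barahona, J.~Fonlupt and A.~R.~Mahjoub, Compositions of graphs and polyhedra IV: acyclic spanning subgraphs, \emph{SIAM J. Discrete Math.} \textbf{7} (1994), 390--402.

\bibitem{Ber} C.~Berge, Balanced matrices, \emph{Math. Programming} \textbf{2} (1972), 19--31.

\bibitem{CDZ1} M.~Cai, X.~Deng and W.~Zang, A TDI system and its application to approximation algorithms, \emph{Proc. 39th IEEE Symposium on Foundations of Computer Science} (1998).

\bibitem{CDZ2} M.~Cai, X.~Deng and W.~Zang, A min-max theorem on feedback vertex sets, \emph{Math. Oper. Res.} \textbf{27} (2002), 361--371.

\bibitem{CILNS} V.~Campos, A.~Ibiapina, R.~Lopes, R.~Nogueira and I.~Sau, Toward a human-friendly proof of a polynomial bound for the Directed Grid Theorem, arXiv:2611.34710.

\bibitem{CDZZ} X.~Chen, G.~Ding, W.~Zang and Q.~Zhao, Ranking tournaments with no errors I, II, \emph{J. Combin. Theory Ser. B} \textbf{141} and \textbf{142} (2020).

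\bibitem{CR} M.~Conforti and M.~R.~Rao, Properties of balanced and perfect matrices, \emph{Math. Programming} \textbf{55} (1992), 35--47.

\bibitem{Cor} G.~Cornu\'ejols, \emph{Combinatorial Optimization: Packing and Covering}, SIAM, 2001.

\bibitem{CGM} G.~Cornu\'ejols, B.~Guenin and F.~Margot, The packing property, \emph{Math. Programming} \textbf{89} (2000), 113--126.

\bibitem{DXZ} G.~Ding, Z.~Xu and W.~Zang, Packing cycles in graphs, II, \emph{J. Combin. Theory Ser. B} \textbf{87} (2003), 244--253.

\bibitem{DZ} G.~Ding and W.~Zang, Packing cycles in graphs, \emph{J. Combin. Theory Ser. B} \textbf{86} (2002), 381--407.

\bibitem{GJR} M.~Gr\"otschel, M.~J\"unger and G.~Reinelt, On the acyclic subgraph polytope, \emph{Math. Programming} \textbf{33} (1985), 28--42.

\bibitem{Gue} B.~Guenin, A characterization of weakly bipartite graphs, \emph{J. Combin. Theory Ser. B} \textbf{83} (2001), 112--168.

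\bibitem{GT} B.~Guenin and R.~Thomas, Packing directed circuits exactly, \emph{Combinatorica} \textbf{31} (2011), 397--421.

\bibitem{Leh} A.~Lehman, The width-length inequality and degenerate projective planes, in \emph{Polyhedral Combinatorics}, DIMACS Ser. \textbf{1}, Amer. Math. Soc., 1990, 101--105.

\bibitem{LY} C.~L.~Lucchesi and D.~H.~Younger, A minimax theorem for directed graphs, \emph{J. London Math. Soc.} \textbf{17} (1978), 369--374.

\bibitem{RRST} B.~Reed, N.~Robertson, P.~D.~Seymour and R.~Thomas, Packing directed circuits, \emph{Combinatorica} \textbf{16} (1996), 535--554.

\bibitem{Sey} P.~D.~Seymour, On Lehman's width-length characterization, in \emph{Polyhedral Combinatorics}, DIMACS Ser. \textbf{1}, Amer. Math. Soc., 1990, 107--117.

\bibitem{SYZ} G.~Song, M.~Yang and W.~Zang, Tournament ranking: duality and efficiency, arXiv:2606.31565.

\end{thebibliography}
\end{document}
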